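\documentclass[aps,prd,twocolumn,10pt,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Rs}{R_\star}
\begin{document}

\title{Bounding varying couplings inside compact astrophysical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mass-radius tests of a varying fine-structure constant, $\alpha$, usually give it a single value throughout the star. If the star itself causes the variation, however, $\alpha$ has a gradient, and in Grand Unified Theories this gradient exerts a large force. We treat the problem without choosing a scalar potential or a profile. For a Newtonian white dwarf and any canonical scalar field on which $\alpha$ depends monotonically, we prove that stability forces the nucleon mass $m_N$ to be non-decreasing outwards, that no mass shell expands, and that the Chandrasekhar mass cannot be exceeded. We then prove a sharp inequality: the mean interior deficit of $\ln m_N$ is at most $(GM/c^2)(1/\Rs-1/R_0)$, where $\Rs$ is the actual radius and $R_0$ the standard one, up to an explicit envelope correction. The radius is thus about a thousand times more sensitive to a gradient than to a uniform shift. Published data on Sirius B limit the mean interior variation of $\alpha$ to $(1.1$--$2.5)\times10^{-7}$ at $2\sigma$ in three benchmark models. Together with the gravitational redshift, they improve on the latest mass-radius constraint by a factor of about 80 for the same model parameters, with no assumption of uniformity. For neutron stars we obtain a weaker, fully relativistic bound.
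\end{abstract}
\maketitle

\section{\label{sec:intro}Introduction}

Whether the dimensionless couplings of nature take the same values everywhere is a question for experiment \cite{ROPP,Uzan}. In Grand Unified Theories (GUTs) one scalar field can move the fine-structure constant $\alpha$, the QCD scale and the electroweak scale together \cite{Coc}. Such a field may respond to the local density, and so escape detection in the laboratory \cite{Olive}. Compact stars give access to the densities at which it would appear.

Spectroscopy of white dwarfs constrains $\alpha$ and the proton-to-electron mass ratio, but only in the photosphere \cite{Berengut,Hu,Le}. The interior is probed by the mass-radius relation. Magano \textit{et al.} \cite{Magano} forecast an uncertainty of $9\times10^{-5}$ on $\Delta\alpha/\alpha$ from this relation. Kolonia, Martins and Gourgouliatos \cite{KMG} extended the perturbative treatment to neutron stars, and found potentially observable effects in both kinds of star for $|\Delta\alpha/\alpha|\sim10^{-3}$. The tightest mass-radius constraint known to us is that of Uniyal \textit{et al.} \cite{Uniyal}, who quote $1\sigma$ uncertainties of $(3.3$--$3.9)\times10^{-6}$ from Gaia data. These analyses take $\alpha$ to be uniform. An appendix of \cite{Magano} lets it depend on radius, but does not include the force due to its gradient.

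That force is familiar from studies of particular scalar models, including chameleons, symmetrons and dilatons \cite{Mota,Bachs,Staicova,Vidal} and quadratically coupled fields \cite{Balkin,Bartnick}. Sirius B has been used to constrain specific scalar models in \cite{BartnickSirius}. Closest to our work, Bachs-Esteban, Lopes and Rubio \cite{Bachs} found numerically, for three screening mechanisms, that the mass-radius curve never lies above the Newtonian one. Each of these studies starts from a chosen potential and coupling function.

Here we dispense with that choice. We prove that the behaviour seen in \cite{Bachs} is general, and we derive an inequality, Eq.~(\ref{main}), which turns one measured mass and radius into a limit on the interior profile of $\alpha$. To our knowledge no such profile-independent limit has been given before.

The paper is organized as follows. Section~\ref{sec:theory} introduces the models and the equilibrium equations. Section~\ref{sec:wd} derives the inequality for white dwarfs, and Sect.~\ref{sec:data} applies it to Sirius B. Section~\ref{sec:ns} shows what carries over to neutron stars, and Sect.~\ref{sec:concl} concludes.

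\section{\label{sec:theory}Theoretical background}

We use the GUT class of \cite{Coc} with Newton's constant held fixed, as in \cite{Magano,KMG,Uniyal}. The electron and nucleon masses scale as $m_e\propto\alpha^{k_e}$ and $m_N\propto\alpha^{k_N}$, where
\begin{equation}
k_e=\tfrac12(1+S)\,,\qquad k_N=0.8R+0.2(1+S)\,.
\end{equation}
The parameters $R$ and $S$ describe the strong and electroweak sectors. The three benchmarks of \cite{KMG} are
\begin{itemize}
\item \emph{Unification} \cite{Coc}: $(R,S)=(36,160)$;
\item \emph{Dilaton} \cite{Nakashima}: $(R,S)=(109.4,0)$;
\item \emph{UV-Cutoff} \cite{Lee}: $(R,S)=(-183,22.5)$.
\end{itemize}
For comparison we also consider $(R,S)=(278,742)$, the values adopted in \cite{Uniyal}.

The variation is driven by a canonical scalar field, $\alpha=\alpha(\phi)$. Its potential $V(\phi)\ge0$ vanishes far from the star and is otherwise arbitrary. The star is static and spherical, with mass $M$ and radius $\Rs$. We write $\alpha_s$ for the surface value of $\alpha$ and $\alpha_0$ for the ambient one. Primes denote radial derivatives, and subscripts $\rho$ and $\phi$ denote derivatives with respect to those variables.

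Let cold matter have baryon density $n$, energy density $\epsilon(n,\alpha)$, chemical potential $\mu=\partial\epsilon/\partial n$ and pressure $p=n\mu-\epsilon$. With $g_{tt}=-e^{2\nu}$, hydrostatic equilibrium reads (see, e.g., \cite{Balkin})
\begin{equation}
p'=-(\epsilon+p)\nu'-\left(\frac{\partial\epsilon}{\partial\alpha}\right)_n\alpha'\,.
\label{hydro}
\end{equation}
Since $dp=n\,d\mu-(\partial\epsilon/\partial\alpha)_n\,d\alpha$, this integrates to Klein's relation $\mu e^\nu={\rm const}$ \cite{Klein}. We identify $m_N$ with the mass per baryon at zero pressure and put $\mu=m_N(c^2+h)$, so that $h\ge0$ is the specific enthalpy. The quantity to be bounded is the nucleon mass deficit
\begin{equation}
D(r)\equiv c^2\ln\frac{m_N(\Rs)}{m_N(r)}=-k_Nc^2\ln\frac{\alpha(r)}{\alpha_s}\,.
\label{defD}
\end{equation}
Klein's relation then becomes
\begin{equation}
\frac{D(r)}{c^2}=\ln\left(1+\frac{h}{c^2}\right)-\left[\nu(\Rs)-\nu(r)\right].
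\label{exact}
\end{equation}

In a white dwarf both $h$ and the gravitational potential $\Phi=c^2\nu$ are small, a few times $10^{-4}c^2$ for one solar mass. By Eq.~(\ref{exact}), $D$ is then equally small, whatever the scalar dynamics. To leading order
\begin{equation}
p'=-\rho\left(\frac{Gm}{r^2}-D'\right),\qquad h+\Phi-D=-\frac{GM}{\Rs}\,,
\label{newton}
\end{equation}
where $\rho$ is the mass density, $m(r)$ is the enclosed mass and $dh=dp/\rho$.

Two effects of the scalar are of higher order. First, the relation $\rho(p)$ at $\alpha(r)$ differs from that at $\alpha_s$ by a relative amount of order $D/c^2$. This requires $|k_e/k_N|$ and $1/|k_N|$ not to be large, which holds in all four models. Second, the energy of the field gravitates. Multiplying the field equation by $r\phi'$, integrating, and using Eq.~(\ref{newton}) gives
\begin{equation}
\int\left(\tfrac12\phi'^2+3V\right)d^3x=-\int\rho\,rD'\,d^3x\le3\int p\,d^3x\,,
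\end{equation}
so this energy is at most a fraction of order $h/c^2$ of $Mc^2$. Both effects are the size of post-Newtonian corrections, and we neglect them with those.

The surface value enters through the \emph{standard star}. This is the solution of Eq.~(\ref{newton}) with the same mass and with $\alpha=\alpha_s$ everywhere, and we denote its radius, density and enclosed mass by $R_0$, $\rho_0$ and $m_0$. For the ideal Fermi gas, $\rho\propto m_Nm_e^3$ and $p\propto m_e^4$ at fixed $p_F/m_e$. With $q=\alpha_s/\alpha_0$, the classical scaling \cite{Chand} gives
\begin{equation}
R_0(M;\alpha_s)=q^{-k_e-k_N}R_0(q^{2k_N}M;\alpha_0)\,.
\label{uniform}
\end{equation}
The first-order white dwarf relations of \cite{Magano,KMG} are the polytropic limits of this formula. In particular, a non-relativistic star has $\delta\ln R_0=-(k_e+5k_N/3)\,\Delta\alpha/\alpha$.

\section{\label{sec:wd}White Dwarfs}

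We model the star as a barotropic core of radius $a$, bounded by the isobar $p=p_b$, under an envelope whose mass is neglected. The envelope may have any relation $\rho(p)$ with a finite enthalpy $h_b$ at its base. Setting $p_b=0$ removes it. The actual and standard stars share $\rho(p)$ and $p_b$, and both have finite central density. The standard core has radius $a_0$. We use three conditions:
\begin{itemize}
\item[(i)] in the core, $p/\rho^{4/3}$ increases strictly with $\rho$;
\item[(ii)] in the core, $h$ is a concave function of $\rho$;
\item[(iii)] $D'\le0$ throughout the star.
\end{itemize}

The first two hold for degenerate electrons at any degree of relativity. Let $x=p_F/m_ec\propto\rho^{1/3}$ and $v(x)=x/\sqrt{1+x^2}$. Including the Coulomb lattice term \cite{Salpeter},
\begin{equation}
\frac{p}{\rho^{4/3}}\propto\int_0^1t^3v(xt)\,dt-\frac{\kappa}{4}\,,\qquad h_\rho\propto\frac{v-\kappa}{x^2}\,,
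\end{equation}
with $\kappa\simeq0.63\,Z^{2/3}\alpha<0.02$ for carbon and oxygen. The first expression increases strictly with $x$. Since $x\,dv/dx\le v$, the derivative of the second is at most $(2\kappa-v)/x^3$. So (ii) holds at all densities if $\kappa=0$, and above $130\,{\rm g\,cm^{-3}}$ with the Coulomb term.

Condition (iii) follows from stability. To show this we adapt the standard argument that a lowest mode has no nodes, applied to the translation mode as in \cite{Lenzmann}. For this step the whole star is a smooth barotrope, with $h_\rho>0$ and with $\rho\to0$ at the surface. Put $\psi(\phi)=c^2\ln m_N(\phi)$, so that $D'=-\psi_\phi\phi'$. We assume that $d\alpha/d\phi$ does not vanish inside the star, and choose the sign of $\phi$ so that $\psi_\phi>0$. This covers quadratic couplings when $\phi$ has no node.

The energy is
\begin{equation}
E=\int\left[u(\rho)+\rho\psi+\tfrac12\rho\Phi+\tfrac12|\nabla\phi|^2+V\right]d^3x\,,
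\end{equation}
with $u_\rho=h$. Its second variation for mass-preserving perturbations $\delta\rho=\sigma$, $\delta\phi=\chi$ is
\begin{align}
Q={}&\int\left[h_\rho\sigma^2+|\nabla\chi|^2+(V_{\phi\phi}+\rho\psi_{\phi\phi})\chi^2\right]d^3x\nonumber\\
&+2\int\psi_\phi\,\sigma\chi\,d^3x-G\iint\frac{\sigma({\bf x})\sigma({\bf y})}{|{\bf x}-{\bf y}|}\,d^3x\,d^3y\,.
\label{Q}
\end{align}
By stability we mean $Q\ge0$. A translation, $(\sigma,\chi)=(\rho',\phi')\cos\theta$, has $Q=0$. Compare it with $(\sigma,\chi)=(-|\rho'|,|\phi'|)\cos\theta$, which also preserves the mass.

The first line of Eq.~(\ref{Q}) is the same for both. The cross term is lower for the second perturbation unless $\rho'\phi'\le0$ everywhere. For dipoles the double integral has the positive radial kernel $(4\pi/3)^2r_</r_>^2$, so the gravitational term is lower unless $\rho'$ has a single sign. Neither term can rise, so $Q\ge0$ requires both exceptions to hold. As $\rho$ vanishes at the surface, we obtain
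\begin{equation}
\rho'\le0\,,\qquad\rho'\phi'\le0\,.
\label{signs}
\end{equation}

Now suppose that $\phi'<0$ on a maximal interval $(r_1,r_2)$ inside the star. There Eq.~(\ref{signs}) gives $\rho'=0$, and Eq.~(\ref{newton}) gives $D'=Gm/r^2$. If $r_2<\Rs$, this contradicts $\phi'(r_2)=0$. If $r_2=\Rs$, the density does not vanish at the surface. Hence $\phi'\ge0$, which is (iii). In a stable star, $\alpha$ can only decrease inwards in the Unification and Dilaton models, and only increase inwards in the UV-Cutoff model. The scalar field equation will not be needed again.

The next step is to show that no mass shell of the core lies outside its standard position. We use a scaling comparison, of the kind known from the theory of concave operators \cite{Kras}. With $m$ as the independent variable, Eq.~(\ref{newton}) and (iii) give
\begin{equation}
p\ge p_b+\int_m^M\frac{G\tilde m\,d\tilde m}{4\pi r^4}\,,\qquad r^3=\frac{3}{4\pi}\int_0^m\frac{d\tilde m}{\rho}\,.
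\label{lagr}
\end{equation}
The standard star, $r_0(m)$ and $p_0(m)$, satisfies these with equality. The ratio $r/r_0$ is continuous on $[0,M]$, with the value $(\rho_0/\rho)^{1/3}$ at the centre. Let $\lambda$ be its maximum, and suppose that $\lambda>1$.

The first relation then gives $p\ge\lambda^{-4}p_0$. It follows that $\rho>\lambda^{-3}\rho_0$ for every $m<M$, because otherwise (i) would give $p<(\rho/\rho_0)^{4/3}p_0\le\lambda^{-4}p_0$. The second relation now gives $r/r_0<\lambda$ on all of $[0,M]$, a contradiction. Therefore $r(m)\le r_0(m)$, or equivalently
\begin{equation}
m(r)\ge m_0(r)\quad\text{for all }r\,,\qquad a\le a_0\,.
\label{contract}
\end{equation}

The same comparison limits the mass. Take $p_b=0$, and suppose that $p/\rho^{4/3}$ tends to a finite limit $K$ at high density, so that $p<K\rho^{4/3}$. The Chandrasekhar mass $M_{\rm Ch}$ is the mass of the polytrope $p=K\rho^{4/3}$. If $M\ge M_{\rm Ch}$, compare the star with the index-3 polytrope of mass $M$. This has a constant $K_M\ge K$ and an arbitrary radius, which we choose so that $\lambda=1$. Then $K\rho^{4/3}>p\ge p_0=K_M\rho_0^{4/3}$. Hence $\rho>\rho_0$ and $r/r_0<1$ everywhere, again a contradiction. We conclude that
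\begin{equation}
M<M_{\rm Ch}(\alpha_s)\,.
\label{chandra}
\end{equation}

We can now relate the amount of contraction to $D$. Evaluating Eq.~(\ref{newton}) at the base of each envelope and subtracting gives
\begin{equation}
D(a)+GM\left(\frac1a-\frac1{a_0}\right)=GM\left(\frac1{\Rs}-\frac1{R_0}\right).
\label{env}
\end{equation}
Both terms on the left are non-negative, so $\Rs\le R_0$. Let $H(\rho)=h(\rho)-h_b$, and let $B$ be the ball $r<a$. By Eq.~(\ref{contract}), $B$ lies within both cores, so that there
\begin{align}
D-D(a)&=H(\rho)+\Phi+GM/a\,,\label{c1}\\
0&=H(\rho_0)+\Phi_0+GM/a_0\,.\label{c2}
\end{align}

Multiply Eq.~(\ref{c1}) by $\rho_0$ and integrate over $B$. Outside $B$ we have $\Phi+GM/a\ge0$, so extending the integral of these two terms to all space can only increase it. The symmetry of the Newtonian kernel gives $\int\rho_0\Phi\,d^3x=\int\rho\Phi_0\,d^3x$, and Eq.~(\ref{c2}) eliminates $\Phi_0$. The result is
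\begin{equation}
\int_B\rho_0\left[D-D(a)\right]d^3x\le GM^2\left(\frac1a-\frac1{a_0}\right)+I\,,
\label{recip}
\end{equation}
where
\begin{equation}
I=\int_B\left[\rho_0H(\rho)-\rho H(\rho_0)\right]d^3x\,.
\end{equation}

By (ii), $H(\rho)\le H(\rho_0)+H_\rho(\rho_0)(\rho-\rho_0)$. The integrand of $I$ is therefore at most $-(\rho-\rho_0)w$, with
\begin{equation}
w(r)=H(\rho_0)-\rho_0H_\rho(\rho_0)\,.
\end{equation}
Condition (ii) also gives $w'=-\rho_0H_{\rho\rho}\,\rho_0'\le0$. Hence $w(a)\ge w(a_0)=-c_b^2$, where $c_b^2$ is the value of $dp/d\rho$ at the edge of the core. Without an envelope $c_b=0$. Integrating by parts and using Eq.~(\ref{contract}),
\begin{align}
I&\le-w(a)\left[M-m_0(a)\right]+\int_0^a(m-m_0)\,w'\,dr\nonumber\\
&\le c_b^2\left[M-m_0(a)\right].
\label{Ibound}
\end{align}
Because $\rho_0$ decreases outwards, $m_0(a)/M\ge(a/a_0)^3$. With Eq.~(\ref{env}) this gives
\begin{equation}
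1-\frac{m_0(a)}{M}\le3a\left(\frac1a-\frac1{a_0}\right)\le3\Rs\left(\frac1{\Rs}-\frac1{R_0}\right).
\label{shell}
\end{equation}

Finally, define the mean over the standard mass distribution,
\begin{equation}
\langle D\rangle=\frac1M\int_{r<\Rs}\rho_0\,D\,d^3x\,.
\end{equation}
In the envelope $0\le D\le D(a)$, so $M\langle D\rangle$ is at most $MD(a)$ plus the left side of Eq.~(\ref{recip}). Combining Eqs.~(\ref{env}), (\ref{recip}), (\ref{Ibound}) and (\ref{shell}) gives our main result. \emph{Every solution of Eq.~(\ref{newton}) that satisfies (i)--(iii) has $\Rs\le R_0$ and}
\begin{equation}
\boxed{\;|k_N|\left\langle\left|\ln\frac{\alpha}{\alpha_s}\right|\right\rangle\le(1+\eta)\frac{GM}{c^2}\left(\frac1{\Rs}-\frac1{R_0}\right)\;}
\label{main}
\end{equation}
\emph{where $\eta=3c_b^2\Rs/GM$ vanishes if there is no envelope.} The left side equals $\langle D\rangle/c^2$. The scalar force may be much stronger than gravity, and the change in radius need not be small. Since $D$ is monotonic, we also have a bound at each radius,
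\begin{equation}
0\le D(r)\le\frac{M}{m_0(r)}\,\langle D\rangle\,.
\label{point}
\end{equation}

The coefficient $1+\eta$ cannot be replaced by any number below 1. Indeed, if the gradient is confined to the envelope, the core is the standard one and $\langle D\rangle=D(a)$. Equation~(\ref{env}) then gives $\langle D\rangle=GM(1/\Rs-1/R_0)$ exactly, however thin the envelope is.

Little is lost for extended profiles either. The profile $D=\beta[\Phi(\Rs)-\Phi]$ replaces $G$ by $(1+\beta)G$, so a non-relativistic star without an envelope has $\Rs=R_0/(1+\beta)$. The standard star has gravitational energy $-6GM^2/7R_0$, and hence $\langle D\rangle\simeq5\beta GM/7R_0$ for small $\beta$. This is $5/7$ of the bound.

For weak gradients the shift of the mass-radius relation can be given explicitly. Take $p_b=0$ and linearize Eq.~(\ref{newton}) at fixed mass, which gives $\delta h+\delta\Phi-D=GM\,\delta\Rs/R_0^2$. Multiply by $\partial\rho_0/\partial M$, whose integral is 1, and integrate. The first two terms become $\int\delta\rho\,\partial_M(h_0+\Phi_0)\,d^3x$. This vanishes, because $h_0+\Phi_0$ is uniform in the star and $\int\delta\rho\,d^3x=0$. Thus, to first order,
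\begin{equation}
\frac{\delta\Rs}{R_0}=k_N\frac{R_0c^2}{GM}\int\frac{\partial\rho_0}{\partial M}\,\ln\frac{\alpha}{\alpha_s}\,d^3x\,.
\label{linear}
\end{equation}

Equations (\ref{main}) and (\ref{linear}) contain the factor $R_0c^2/GM$, which is absent from Eq.~(\ref{uniform}). It appears because a gradient sets a change in rest energy against the much smaller gravitational energy. In the Unification model, the response of $\ln\Rs$ to a uniform shift is 182 in the non-relativistic limit. The response to the mean of a gradient is at least about $6\times10^5$ for a typical white dwarf with $GM/R_0c^2=10^{-4}$. The sign also differs: uniformly lighter nucleons enlarge the star, whereas nucleons that are lighter only below the surface shrink it.

\section{\label{sec:data}Observational constraints}

\begin{table*}
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Model} & $k_N$ & $2+k_e$ & \textbf{Interior}, $\langle|\ln(\alpha/\alpha_s)|\rangle$ & \textbf{Surface}, $|\ln(\alpha_s/\alpha_0)|$ & \textbf{Total}, $\langle|\Delta\alpha/\alpha|\rangle$\\ \hline
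Unification & $61.0$ & $82.5$ & $2.5\times10^{-7}$ & $2.2\times10^{-7}$ & $4.7\times10^{-7}$\\ \hline
Dilaton & $87.7$ & $2.5$ & $1.7\times10^{-7}$ & $7.2\times10^{-6}$ & $7.4\times10^{-6}$\\ \hline
UV-Cutoff & $-141.7$ & $13.75$ & $1.1\times10^{-7}$ & $1.3\times10^{-6}$ & $1.4\times10^{-6}$\\ \hline
$(R,S)=(278,742)$ & $371.0$ & $373.5$ & $4.0\times10^{-8}$ & $4.8\times10^{-8}$ & $8.8\times10^{-8}$\\ \hline
\end{tabular}
\caption{Upper limits ($2\sigma$) on the variation of $\alpha$ in Sirius B. The interior limit follows from Eq.~(\ref{Dlimit}) and the surface limit from Eq.~(\ref{slimit}). The total is their sum. For the parameters in the last row, the $2\sigma$ uncertainty of \cite{Uniyal} on a uniform shift is about $7\times10^{-6}$.}
\label{tab:limits}
\end{table*}

Equation~(\ref{main}) requires a mass that has not been inferred from a mass-radius relation. For Sirius B, Bond \textit{et al.} \cite{Bond} measure a dynamical mass $M=1.018\pm0.011\,M_\odot$ and a radius $\Rs=0.008098\,R_\odot$. These give $GM/\Rs c^2=2.67\times10^{-4}$. They also find that standard carbon-oxygen cooling models match the star's luminosity and temperature, and therefore its radius, at a mass of $1.019\,M_\odot$.

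To convert the mass difference into a radius difference we need the slope $s=-d\ln R_0/d\ln M$. Nauenberg's fit \cite{Nauenberg}, $R_0\propto M^{-1/3}[1-(M/1.454M_\odot)^{4/3}]^{1/2}$, gives $s=1.43$, which we round up to $1.5$. We include three uncertainties in $R_0/\Rs$:
\begin{itemize}
\item The parallax $\varpi$ is known to $0.37\%$ and dominates the mass error \cite{Bond}. As $M\propto\varpi^{-3}$ and $\Rs\propto\varpi^{-1}$, it contributes $(3s+1)\times0.37\%=2.0\%$.
\item For the radius we take the $1.4\%$ error of \cite{Joyce}, which exceeds the internal error of \cite{Bond}.
\item We allow $1\%$ for the composition and thermal structure of the standard model. This is an adopted allowance and has not been computed.
\end{itemize}
Adding these in quadrature,
\begin{equation}
R_0/\Rs-1=(0.15\pm2.66)\%\,,
\end{equation}
so that $1-\Rs/R_0<0.052$ at $2\sigma$.

We place the edge of the core below the outer $10^{-3}$ of the mass. There $p_b\simeq10^{-3}GM^2/4\pi\Rs^4\simeq2\times10^{20}\,{\rm dyn\,cm^{-2}}$ and $\rho\simeq5\times10^4\,{\rm g\,cm^{-3}}$. Then $c_b^2\simeq0.03\,GM/\Rs$ and $\eta\simeq0.09$, and Eq.~(\ref{main}) gives
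\begin{equation}
\langle D\rangle/c^2<1.5\times10^{-5}\qquad(2\sigma)\,.
\label{Dlimit}
\end{equation}
This limit on the nucleon mass is the same in all four models. By Eq.~(\ref{point}), twice this value holds at every point outside the standard half-mass radius.

The surface value can be bounded from the same star, using the gravitational redshift as a test of local position invariance \cite{Will}. Balmer frequencies scale as $\alpha^2m_e$, so the observed redshift is
\begin{equation}
z=\frac{GM}{\Rs c^2}-(2+k_e)\ln\frac{\alpha_s}{\alpha_0}\,.
\end{equation}
The first term corresponds to $80.0\pm1.3\,{\rm km\,s^{-1}}$. Joyce \textit{et al.} \cite{Joyce} measure $cz=80.65\pm0.77\,{\rm km\,s^{-1}}$ against Sirius A, whose photosphere we take to have $\alpha=\alpha_0$. We add in quadrature $1.5\,{\rm km\,s^{-1}}$ for the difference between their two detector positions, and $1\,{\rm km\,s^{-1}}$ for their limit on the Stark shift. This gives
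\begin{equation}
(2+k_e)\ln(\alpha_s/\alpha_0)=(-2.2\pm7.8)\times10^{-6}\,,
\label{slimit}
\end{equation}
which is below $1.8\times10^{-5}$ in magnitude at $2\sigma$. By Eq.~(\ref{uniform}), such a shift changes $R_0$ by less than $0.3\%$ in each model. It was therefore consistent to use cooling models computed with $\alpha_0$.

Table~\ref{tab:limits} collects the limits. In the three benchmarks, the total lies two to three orders of magnitude below the variation of $10^{-3}$ considered in \cite{KMG}, and the interior part almost four. For the parameters of \cite{Uniyal}, the total is about 80 times smaller than their $2\sigma$ uncertainty. It also holds for every profile satisfying (iii), whereas theirs assumes a uniform shift.

These numbers rest on two further assumptions. The first is that the scalar force between Sirius A and B, about 20 au apart, is negligible, so that the orbit measures $M$. The second is that the real star follows the $\rho(p)$ relation of the standard model, with a core cold enough for (i) and (ii) to hold. A gradient steep enough to rearrange the hydrogen layer would violate this in the envelope. Even then, Eqs.~(\ref{recip})--(\ref{shell}) give the same limit on the variation across the core, provided that the envelope is no thicker than the standard one, in the sense that $1/a-1/\Rs\le1/a_0-1/R_0$.

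\section{\label{sec:ns}Neutron Stars}

For a uniform shift, the known scaling of the Tolman-Oppenheimer-Volkoff equations applies \cite{Baym,Balkin}. If $m_N$ is the only scale in the equation of state, masses and radii both vary as $\alpha^{-2k_N}$. A gradient brings no large enhancement here, since $GM/\Rs c^2\sim0.2$. The energy of the scalar can also no longer be neglected, and we have not obtained an analogue of Eq.~(\ref{main}).

A weaker bound does hold in full general relativity, for any $V\ge0$ and any equation of state with $\epsilon,p\ge0$. Set $G=c=1$ and let $X=\tfrac12(1-2m/r)\phi'^2$. The total energy density is $\epsilon+X+V\ge0$, so $m\ge0$. The total radial pressure $P=p+X-V$ and the metric obey
\begin{equation}
\nu'=\frac{m+4\pi r^3P}{r(r-2m)}\,,\quad P'=-(\epsilon+p+2X)\nu'-\frac{4X}{r}\,.
\end{equation}
Hence $P'\le-fP$, where $f=4\pi r^2(\epsilon+p+2X)/(r-2m)$ is integrable for a regular star of finite mass. The function $P\exp(\int_0^rf\,d\tilde r)$ is then non-increasing and tends to zero at infinity. It follows that $P\ge0$ and $\nu'\ge0$, and Eq.~(\ref{exact}) gives, with units restored,
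\begin{equation}
\frac{m_N(\Rs)}{m_N(r)}\le1+\frac{h(r)}{c^2}\,.
\label{nsbound}
\end{equation}

A standard crust has $h\lesssim0.03c^2$ \cite{Zdunik}, so its nucleons cannot be more than about $3\%$ lighter than at the surface. In the direction that lowers $m_N$, this limits the change of $\ln\alpha$ across the crust to $(2$--$5)\times10^{-4}$ in the three benchmarks. A shift of $10^{-3}$ lowers $m_N$ by $6$--$14\%$. It can therefore extend into such a crust only if the surface value is shifted as well. In the core, where $h/c^2$ reaches a few tenths, Eq.~(\ref{nsbound}) does not improve on the level explored in \cite{KMG}.

\section{\label{sec:concl}Conclusions}

We have extended the white dwarf mass-radius test of varying couplings from a uniform shift to a general profile sourced by the star. For one canonical scalar with a monotonic coupling, stability fixes the sign of the gradient. The star then contracts, stays below the Chandrasekhar mass set by its surface couplings, and obeys the sharp inequality (\ref{main}). These statements are exact within the Newtonian barotropic model and do not depend on the form of the potential.

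For Sirius B, the mean nucleon mass inside the star differs from its surface value by less than $1.5\times10^{-5}$ in relative terms. This limits the mean interior variation of $\alpha$ to $2.5\times10^{-7}$ or less in the benchmark models. The bound is proportional to the compactness, so lighter white dwarfs measured and modelled to the same accuracy would tighten it.

With several fields, derivative interactions or a non-monotonic $\alpha(\phi)$, condition (iii) has to be checked separately. Models with $|k_N|\ll|k_e|$ require the change in the electron equation of state to be kept. A relativistic version of Eq.~(\ref{main}) for neutron star cores remains open.

\end{document}
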